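\documentclass[a4paper,prd,nofootinbib,tightenlines,twocolumn]{revtex4}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\f}{\frac}
\newcommand{\id}{\mathbb{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Ashtekar-Barbero holonomy beyond the hyperboloid: \\
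Sharp Bounds on the Extrinsic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Charles and Livine showed that the Ashtekar-Barbero Wilson loop of a circle on a hyperboloid in flat space-time determines the extrinsic curvature up to an integer, and they interpreted the lowest branch as a cut-off set by the Immirzi parameter $\beta$. We remove the assumptions on the loop, on the slice and on the space-time. First, for any loop in any slice of Minkowski space, the holonomy angle $\theta$ and the integrated extrinsic curvature $\ell$ satisfy $(1+\beta^2)\ell^2\ge\theta(\theta+4\pi)$. The hyperboloid saturates this inequality. Second, in an arbitrary curved space-time, we find the optimal lower bound on $\ell$ in terms of the Ashtekar-Barbero and self-dual Wilson loops. Third, for $\beta\neq0$, the holonomies on a fixed finite graph in any space-time can be given arbitrary values by a $C^1$-small deformation of the slice. This yields the exact value of the cut-off: every holonomy configuration on every graph occurs in Minkowski space with $\ell\le 2\pi\sqrt{3/(1+\beta^2)}+\eps$ on each edge, for any $\eps>0$, and the constant cannot be lowered.
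\end{abstract}

\maketitle

\section*{Introduction}

The configuration variables of loop quantum gravity are the holonomies of the Ashtekar-Barbero connection $A=\Gamma+\beta K$, which combines the spin connection of a space-like slice with its extrinsic curvature \cite{Barbero,Immirzi}. For a real Immirzi parameter $\beta$ these holonomies live in the compact group $\SU(2)$. Unlike the self-dual connection \cite{Ashtekar}, however, $A$ is not the pull-back of a space-time connection. Samuel demonstrated this with a circle in Minkowski space, whose Wilson loop takes different values on a hyperplane and on a hyperboloid \cite{Samuel}.

Charles and Livine proposed to use this dependence to measure the curvature of the slice \cite{CL}. For a circle of radius $R$ on a hyperboloid of curvature radius $\ka$, they computed the spin-1 Wilson loop $W$ and inverted the result:
\be
\label{CLformula}
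\f{R^2}{\ka^2}=\f{(k+\varphi)^2-1}{1+\beta^2}\,,\quad
2\pi\varphi=\cos^{-1}\f{W-1}{2}\,,
\ee
where $k$ is an undetermined integer. The branch $k=1$ only covers $R^2/\ka^2\le 5/[4(1+\beta^2)]$, which led them to regard $\beta$ as a cut-off. Their derivation requires a round loop, a homogeneous slice and a flat space-time. They left curved space-times to future work, and argued qualitatively that a finite network of loops would still miss large curvature fluctuations.

The same example is discussed in \cite{Thesis}, and holonomies of related homogeneous connections around hyperbolic triangles are studied in \cite{CL2}. In the twisted geometry framework, an $\SU(2)$ holonomy is extracted from the Lorentz holonomy by turning a boost into a rotation with weight $\beta$ \cite{SW,LS}. It is identified with the Ashtekar-Barbero holonomy for small or covariantly constant extrinsic curvature \cite{SW}. To our knowledge, no sharp relation between Wilson loops and extrinsic curvature has been given for general slices.

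Here we obtain such relations. The branch $k=1$ of \eqref{CLformula} turns out to be an optimal lower bound, valid for every loop in every slice of flat space-time. There is an equally explicit optimal bound in curved space-time. In the other direction, no finite set of holonomies bounds the extrinsic curvature from above.

Our tools come from geometric control theory. Finding the shortest loop with a given holonomy is Montgomery's isoholonomic problem \cite{Montgomery}. On surfaces of constant curvature it reduces to the isoperimetric inequality (see e.g. \cite{Solorzano}), and for geometric phases its solution can be found in \cite{HS}. Our version is a sub-Riemannian problem on $\SL(2,\C)$, whose geodesics for $\beta=0$ are studied in \cite{BZ}. The mechanism behind our result on graphs is the controllability of a rolling sphere \cite{AS,JZ}.

\medskip

The first section fixes conventions and compares the Ashtekar-Barbero and Lorentz holonomies. The second gives the two inequalities, in flat and in curved space-time. The third deals with arbitrary graphs, and the fourth deduces the value of the cut-off. The detailed proofs are in the appendices.

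\section{Ashtekar-Barbero holonomy, Lorentz holonomy and Bending}
\label{setup}

Space-times are smooth, oriented, time-oriented and equipped with a spin structure. No field equation is assumed. A slice is a smooth space-like hypersurface, and $\beta$ is real.

We identify $\C^3$ with $\mathfrak{sl}(2,\C)$ through
\be
\hat v=-\tfrac i2\,v\cdot\sigma\,,\qquad [\hat v,\hat w]=\widehat{v\times w}\,.
\ee
The dot product is complex bilinear, and $\tr e^{\hat v}=2\cos(\sqrt{v\cdot v}/2)$. For real $v$, the element $e^{\hat v}$ is a rotation of angle $|v|$ and $e^{i\hat v}$ is a boost of rapidity $|v|$. We define the angle of $V\in\SU(2)$ by
\be
\tr V=2\cos\f{\angle V}{2}\,,\qquad \angle V\in[0,2\pi]\,.
\ee
This is the distance from $\id$ to $V$ in the bi-invariant metric for which $\hat v$ has norm $|v|$. Note that $\angle(-V)=2\pi-\angle V$.

Let $\gamma(s)$, $s\in[0,1]$, be a piecewise smooth path in a slice with future unit normal $n$. We choose an orthonormal triad $e_i$ of the slice along $\gamma$, together with a spin lift. For a loop, the spin frames at the two ends are taken to be equal. The components $\Gamma(s),K(s)\in\R^3$ of the spin connection and extrinsic curvature along $\gamma$ are given by
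\be
\nabla_s n=K^ie_i\,,\qquad \nabla_s e_j=K^jn+\epsilon_{ijk}\Gamma^ie_k\,.
\ee
The opposite sign convention amounts to $\beta\to-\beta$. The Ashtekar-Barbero connection $A=\Gamma+\beta K$ and the self-dual connection $\cA=\Gamma+iK$ define parallel transports
\be
\f{\dd U}{\dd s}=U\hat A\,,\quad \f{\dd h}{\dd s}=h\hat\cA\,,\quad U(0)=h(0)=\id\,.
\ee
We write $U\in\SU(2)$ and $h\in\SL(2,\C)$ for their values at $s=1$. The second one is the Lorentz holonomy of the space-time. For a loop, $\tr h$ does not depend on the slice.

The quantity that we want to estimate is
\be
\ell=\int_0^1|K|\,\dd s=\int_0^1\sqrt{K_{ac}K_b{}^c\,\dot\gamma^a\dot\gamma^b}\;\dd s\,,
\ee
which we call the \emph{bending} of the slice along $\gamma$. It is dimensionless and gauge invariant. If $\gamma$ has length $2\pi R$ and the principal curvatures along it are at most $1/\ka$ in absolute value, then
\be
\label{ellR}
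\ell\le 2\pi R/\ka\,,
\ee
with equality on the hyperboloid of radius $\ka$.

The bending has a simple geometrical meaning. We represent the unit hyperboloid $\HH^3$ by the positive Hermitian matrices of determinant one. The normal, transported back to $\gamma(0)$, is then $N(s)=h(s)h(s)^\dagger$. Since $\dd N/\dd s=h\,(K\cdot\sigma)\,h^\dagger$, the bending is the length of the curve $N$ in $\HH^3$. In Minkowski space, $N$ is the image of $\gamma$ under the Gauss map.

\medskip

To compare the two transports, we set $g(s)=h(s)U(s)^{-1}$. The spin connection drops out of its evolution:
\be
\label{control}
g^{-1}\f{\dd g}{\dd s}=z\,\hat u\,,\qquad z=i-\beta\,,
\ee
where $\hat u(s)=U(s)\hat K(s)U(s)^{-1}$. We call a curve in $\SL(2,\C)$ \emph{horizontal} if it satisfies \eqref{control} for some real vector $u(s)$, and we define its length as $\int|u|\,\dd s$. Thus $g$ is a horizontal curve of length $\ell$ from $\id$ to $hU^{-1}$, and $gg^\dagger=N$. As $\C^3=\R^3\oplus z\R^3$, each curve in $\HH^3$ starting at $\id$ has exactly one horizontal lift starting at $\id$. The mismatch between the two holonomies therefore depends only on the curve $N$.

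\section{Wilson loops on an Arbitrary Slice}
\label{loops}

We begin with flat space-time, where $h=\id$ for all loops. The question is how long the closed curve $N$ has to be in order to produce a given $U$. We solve this minimization problem in appendix \ref{appflat}. The answer involves the increasing function
\be
\ell_\beta(\theta)=\sqrt{\f{\theta(\theta+4\pi)}{1+\beta^2}}\,,\qquad\theta\ge0\,.
\ee

\begin{prop}
\label{flat}
For any loop in any slice of Minkowski space, the holonomy angle $\theta=\angle U$ satisfies
\be
\label{flatbound}
\ell\ge\ell_\beta(\theta)\,.
\ee
For $\theta>0$, equality holds if and only if $N$, parametrized by arc length, goes once around a round circle of $\HH^3$ of length at most $\ell_\beta(2\pi)$.

The same statement holds for any path in any space-time such that $h\in\SU(2)$, with $\theta=\angle(hU^{-1})$.
\end{prop}

Let us compare this with \eqref{CLformula}. The spin-1 Wilson loop is $W=1+2\cos\theta$, so $2\pi\varphi=\min(\theta,2\pi-\theta)\le\theta$. Combining \eqref{ellR} and \eqref{flatbound} gives
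\be
\label{compare}
\f{R^2}{\ka^2}\;\ge\;\Big(\f{\ell}{2\pi}\Big)^2\;\ge\;\f{(1+\varphi)^2-1}{1+\beta^2}\,.
\ee
The right-hand side is the branch $k=1$ of \eqref{CLformula}. But now $2\pi R$ is the length of an arbitrary loop, and $1/\ka$ is any bound on the principal curvatures along it of an arbitrary slice. The lowest branch thus gives the least curvature compatible with the measured Wilson loop, among all geometries, and the circle on the hyperboloid attains it.

The bound is stable under perturbations of the space-time. For an arbitrary path, write the polar decomposition $h=e^{i\hat b}V$, with $b\in\R^3$ and $V\in\SU(2)$. Appendix \ref{appflat} also gives
\be
\label{stable}
\ell+|b|\;\ge\;\ell_\beta\Big(\angle\big(e^{\beta\hat b}VU^{-1}\big)\Big)\,.
\ee
This controls the error made when a small region is treated as flat.

\medskip

In a curved space-time one can also ask for the best bound in terms of Wilson loops alone. Let us write the self-dual Wilson loop with a rotation angle $\xi$ and a rapidity $\eta$,
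\be
\tr h=2\cos\f{\xi+i\eta}{2}\,,
\ee
and define $\psi\in[0,2\pi]$ by
\be
\cos\f\psi2=\cos\f{\xi+\beta\eta}{2}\,.
\ee
The number $\xi+i\eta$ is fixed up to a sign and a multiple of $4\pi$. Hence $\psi$ and $\eta^2$ are well defined, and they do not depend on the slice. The combination $\xi+\beta\eta$ is the analogue for a closed loop of the twist angle of \cite{SW,LS}.

\begin{prop}
\label{curved}
For any loop in any slice of any space-time, with $\theta=\angle U$,
\be
\label{curvedbound}
\ell^2\;\ge\;\eta^2+\f{D(\theta,\psi)}{1+\beta^2}\,,
\ee
where
\be
D(\theta,\psi)=
\begin{cases}
\theta^2-\psi^2 & \text{if }\theta\ge\psi\,,\\
(2\pi-\theta)^2-(2\pi-\psi)^2 & \text{if }\theta\le\psi\,.
\end{cases}
\ee
This bound is optimal. For every value of $\tr U\in[-2,2]$ and of $\tr h\in\C$, equality is attained by a loop in a slice of a vacuum space-time.
\end{prop}

The proof is in appendix \ref{appcurved}. The term $\eta^2$ is forced by the space-time geometry, since the normal has to undo the boost accumulated around the loop. The second term is the cost of any deviation of $\theta$ from $\psi$. In particular, the rule that a boost $\eta$ counts as a rotation $\beta\eta$ is exact when $\ell=|\eta|$, and \eqref{curvedbound} is the sharp estimate of its failure otherwise.

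For $\tr h=2$, we only get $(1+\beta^2)\ell^2\ge\theta^2$, which is weaker than \eqref{flatbound}. The reason is that the trace does not distinguish the identity from a null rotation.

\medskip

The examples that prove optimality in general are locally flat, with a non-contractible loop. The bound is also saturated by contractible loops in familiar curved geometries. Consider a spherically symmetric slice of a spherically symmetric space-time, and the equator of a sphere of area radius $r$. Let $r'$ and $\dot r$ be the derivatives of $r$ along the unit radial vector and along $n$. They define the Misner-Sharp mass $M$ by $r'^2-\dot r^2=1-2M/r$.

We parametrize the equator by the azimuth, with $e_1$ radial and $e_2$ tangent. Then $\Gamma=r'e_3$, $K=\dot r\,e_2$ and $\ell=2\pi|\dot r|$. This triad makes one full turn with respect to a triad that extends over a hemisphere, which contributes a sign:
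\be
\begin{aligned}
\tr U&=-2\cos\big(\pi\sqrt{r'^2+\beta^2\dot r^2}\big)\,,\\
\tr h&=-2\cos\big(\pi\sqrt{r'^2-\dot r^2}\big)\,.
\end{aligned}
\ee
Suppose that $(1+\beta^2)\dot r^2\le 2M/r\le1$. Then both square roots lie in $[0,1]$, so that $\eta=0$, $\theta\le\psi$ and $D=4\pi^2(1+\beta^2)\dot r^2$. Hence \eqref{curvedbound} is an equality. This applies in particular to the Schwarzschild and de Sitter space-times, with $2M/r=\Lambda r^2/3$ in the latter case.

\section{Prescribing the Holonomies on a Graph}
\label{graphs}

One might hope that a whole network of loops, with known sizes and in a known space-time, would also bound the curvature from above. This is not the case. By Proposition \ref{flat}, moving the normal around a small circle produces a small rotation. For $\beta\ne0$ the axis of this rotation is not along the edge, and repeating such motions generates all of $\SU(2)$ while the normal hardly tilts.

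We describe a deformation $\Sigma'$ of a slice $\Sigma$ as the hypersurface $t=f$, where $t$ is the Gaussian normal time and $f$ is a smooth compactly supported function on $\Sigma$. Graphs are finite and embedded, with smooth edges. Our deformations vanish near the vertices, where we keep the spin frames fixed, so the edge holonomies $U_e$ on $\Sigma$ and $U'_e$ on $\Sigma'$ can be compared.

\begin{prop}
\label{flexible}
Let $\beta\ne0$ and let $\cG$ be a graph in a slice $\Sigma$ of any space-time. For each edge, choose an element $V_e\in\SU(2)$ and a neighbourhood of one interior point. Let $\eps>0$.

(a) There is a space-like deformation supported in these neighbourhoods, with $|f|<\eps$ and $|\dd f|<\eps$, which contains the same graph $\cG$ and satisfies $U'_e=V_e$ for all edges. One can require in addition that $\ell'_e>1/\eps$ for all edges.

(b) If the edges may be displaced inside these neighbourhoods, and the condition on $\dd f$ is dropped, then $U'_e=V_e$ can be achieved with
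\be
\ell'_e\;\le\;\ell_e+\ell_\beta\big(\angle(V_eU_e^{-1})\big)+\eps\,.
\ee
\end{prop}

The proof is in appendix \ref{appgraph}. In (a), the space-time and the graph are untouched, so the edge lengths and the Lorentz holonomies do not change. The neighbourhoods can be chosen away from a given family of surfaces dual to the edges, and the triad on these surfaces is then unchanged too. Since $\Sigma'$ is a slice of the same space-time, its data solve the constraints whenever the space-time solves the Einstein equations.

This is the strongest possible form of Samuel's observation \cite{Samuel}: a space-time and a graph in it place no restriction at all on the Ashtekar-Barbero holonomies. It also proves the expectation of \cite{CL} that finite networks miss large curvature fluctuations, even when the sizes and positions of all the loops are known.

\section{The exact value of the Immirzi cut-off}
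\label{cutoff}

We can now define the cut-off without a symmetry assumption and without choosing a branch. It is the amount of bending per edge that is needed to produce all holonomy configurations.

\begin{prop}
\label{cut}
Let $\beta\ne0$ and
\be
\ell_*=\ell_\beta(2\pi)=2\pi\sqrt{\f{3}{1+\beta^2}}\,.
\ee
For every finite abstract graph and every $\eps>0$, each assignment of $\SU(2)$ holonomies to the edges is realized by an embedding in a slice of Minkowski space with $\ell_e\le\ell_*+\eps$ on all edges. This fails for any constant smaller than $\ell_*$. Each assignment is also realized with all the $\ell_e$ arbitrarily large.

For $\SO(3)$ holonomies the same holds with $\ell_*$ replaced by $\ell_\beta(\pi)=\pi\sqrt{5/(1+\beta^2)}$.
\end{prop}

\begin{proof}
Embed the graph in a space-like hyperplane, where $\ell_e=0$. Since angles are at most $2\pi$, Proposition \ref{flexible}(b) gives the first claim, and Proposition \ref{flexible}(a) gives the third. For a graph made of one closed edge with $U=-\id$, Proposition \ref{flat} forces $\ell\ge\ell_*$. Finally, every element of $\SO(3)$ has a lift of angle at most $\pi$, and both lifts of a half-turn have angle $\pi$.
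\end{proof}

The $\SO(3)$ constant corresponds to $(\ell/2\pi)^2=5/[4(1+\beta^2)]$. The number found on the hyperboloid in \cite{CL} is therefore the exact threshold for all graphs and all slices of Minkowski space, as long as only integer spins are used. With half-integer spins, $5/4$ is replaced by $3$. Larger bendings do occur, but every holonomy configuration that they produce is already produced with bending at most $\ell_*+\eps$ per edge.

Proposition \ref{curved} gives a similar statement for a loop in an unknown curved space-time. The maximum of $D$ is $4\pi^2$. The largest lower bound on $\ell^2-\eta^2$ that the two Wilson loops can ever imply is thus $4\pi^2/(1+\beta^2)$.

\section*{Conclusion \& Outlook}

We have determined how much extrinsic curvature an Ashtekar-Barbero Wilson loop implies. In flat space-time, the inversion formula of \cite{CL} is the equality case of the isoperimetric inequality \eqref{flatbound}, which holds for all loops and slices. In curved space-time, the optimal bound in terms of Wilson loops is \eqref{curvedbound}. The holonomies on a finite graph give no upper bound, and they can be changed at will without changing the space-time. The Immirzi parameter sets the bending at which the holonomies on a graph have taken all their possible values, and this scale is exactly proportional to $(1+\beta^2)^{-1/2}$.

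These results are classical, and the cut-off concerns the curvature integrated along edges. The deformations of Proposition \ref{flexible} are concentrated in small regions, where the pointwise curvature is large. Two questions remain open. The first is the optimal version of \eqref{stable} for $b\ne0$, which requires the sub-Riemannian distance on all of $\SL(2,\C)$. The second is whether fluxes defined with parallel transport, which depend on the connection, can be prescribed together with the holonomies.

\appendix

\section{Shortest horizontal curves}
\label{appflat}

We use two standard facts on left-invariant sub-Riemannian structures on a connected Lie group, when the horizontal subspace generates the Lie algebra \cite{ABB,AS}.
\begin{itemize}
\item Any two points are joined by a shortest horizontal Lipschitz curve.
\item (Pontryagin maximum principle.) Let $g(t)$ be a shortest curve with unit speed, and let $X=g^{-1}\dot g$. There is a non-zero linear form $p$ on the Lie algebra such that the restriction of $p\circ\mathrm{Ad}_{g(t)}$ to the horizontal subspace either equals $\langle X(t),\cdot\rangle$ for almost all $t$ (normal case), or vanishes for all $t$ (abnormal case).
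\end{itemize}
In our case the horizontal subspace is $z\R^3$ and its brackets span $z^2\R^3$. Together they span $\C^3$, because $z$ is not real. As in the case $\beta=0$ \cite{BZ}, the geodesics will be products of two exponentials.

We first describe the lifts of circles. Take $T>0$ and two orthogonal real unit vectors $u_0$ and $m$. Set
\be
\label{circle}
\om=\beta u_0+\sqrt{1+\f{4\pi^2}{T^2}}\;m\,,
\ee
and
\be
\label{geodesic}
g(t)=e^{t\hat Z}e^{-t\hat\om}\,,\qquad Z=zu_0+\om\,.
\ee
This curve is horizontal with unit speed, as $g^{-1}\dot g=z\,e^{t\hat\om}\hat u_0e^{-t\hat\om}$. We have $Z=\sqrt{1+4\pi^2/T^2}\,m+iu_0$ and $Z\cdot Z=4\pi^2/T^2$. So $e^{t\hat Z}$ is conjugate to the group of rotations of angle $2\pi t/T$ about an axis, and it fixes the spatial vector $m$. For $t\in[0,T]$, the curve $N=gg^\dagger$ therefore goes once around a circle of length $T$, in the hyperbolic plane orthogonal to $m$. By rotational symmetry, every oriented circle through $\id$ is obtained in this way.

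Since $e^{T\hat Z}=-\id$, the lift ends at
\be
\label{circlehol}
g(T)=e^{-\delta\,\hat\om/|\om|}\,,\quad
\delta=\sqrt{4\pi^2+(1+\beta^2)T^2}-2\pi\,,
\ee
where we used $T|\om|=2\pi+\delta$. Equivalently, $T=\ell_\beta(\delta)$. For $T=2\pi R/\ka$ this reproduces the Wilson loop of \cite{Samuel,CL}.

\begin{lemma}
\label{shortest}
Let $V\in\SU(2)$ with $\theta=\angle V>0$. The shortest horizontal curves from $\id$ to $V$ have length $\ell_\beta(\theta)$, and they are lifts of circles traversed once.
\end{lemma}

\begin{proof}
Take $T=\ell_\beta(\theta)$ in \eqref{circlehol}. Rotating the pair $(u_0,m)$ gives $\om$ any direction, so $V$ is reached by a curve of this length.

Conversely, let $g(t)$, $t\in[0,T]$, be a shortest curve from $\id$ to $V$, with $|u|=1$. Observe that $u(t)$ cannot stay on a fixed line through the origin. Otherwise $V=e^{z\hat v}$ with $v$ real. The eigenvalues of this matrix have moduli $e^{\pm|v|/2}$, which forces $v=0$ and $V=\id$.

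Write $p\circ\mathrm{Ad}_{g(t)}(\hat Y)=\re\,(P(t)\cdot Y)$. Then $P\ne0$ and $\hat P(t)=g^{-1}\hat P(0)\,g$, so that $\dot P=zP\times u$. The real vectors $x=\re\,(zP)$ and $y=\re\,P$ determine $P$. Using $z^2=-2\beta z-(1+\beta^2)$, we get
\be
\dot y=x\times u\,,\qquad
\dot x=-\big(2\beta x+(1+\beta^2)y\big)\times u\,.
\ee
In the abnormal case $x=0$. Then $y$ is a non-zero constant and $y\times u=0$, which we have excluded. In the normal case $x=u$. Then $y$ is constant and $\dot u=\om\times u$, where we now set $\om=-(1+\beta^2)y$. Hence $g$ has the form \eqref{geodesic}, with $u_0=u(0)$ and a real vector $\om$ that remains to be determined.

The matrix $E=e^{T\hat Z}=Ve^{T\hat\om}$ is unitary and commutes with $\hat Z$. It therefore commutes with $\hat Z^\dagger$. As $Z=(\om-\beta u_0)+iu_0$, it commutes with both $\hat u_0$ and $\hat\om$. If $E\ne\pm\id$, these two vectors are parallel and $u$ is constant, which is again excluded. So $E=\pm\id$.

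Since $Z\ne0$, and the exponential of a non-zero nilpotent matrix is not $\pm\id$, there is an integer $j\ge1$ with
\be
T^2\,Z\cdot Z=4\pi^2j^2\,,\qquad E=(-1)^j\,\id\,.
\ee
The imaginary part of the first equation gives $u_0\cdot\om=\beta$. Its real part then gives
\be
T^2|\om|^2=4\pi^2j^2+(1+\beta^2)T^2\,.
\ee
Let $\delta=T|\om|-2\pi j>0$. Then $V=Ee^{-T\hat\om}=e^{-\delta\hat\om/|\om|}$, so $\theta\le\delta$, and
\be
(1+\beta^2)T^2=\delta(\delta+4\pi j)\ge\theta(\theta+4\pi)\,.
\ee
We already know that $T\le\ell_\beta(\theta)$. Hence $T=\ell_\beta(\theta)$, $j=1$ and $\delta=\theta$, and $\om$ has the form \eqref{circle}.
\end{proof}

Applying the lemma to $g(s)=h(s)U(s)^{-1}$ gives \eqref{flatbound}. If equality holds with $\theta>0$, then $g$ is a shortest curve, so $N$ is a circle of length $\ell_\beta(\theta)\le\ell_\beta(2\pi)$. Conversely, for a circle of length at most $\ell_\beta(2\pi)$ we have $\delta\le2\pi$ in \eqref{circlehol}, so $\theta=\delta$ and equality holds. This proves Proposition \ref{flat}.

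To obtain \eqref{stable}, follow first $e^{-tz\hat b}$ for $t\in[0,1]$, and then $e^{-z\hat b}g(s)$. This horizontal curve has length $|b|+\ell$, and it ends at $e^{\beta\hat b}VU^{-1}\in\SU(2)$.

\section{Comparing the two Wilson loops}
\label{appcurved}

We prove Proposition \ref{curved}. A change of frame $k(s)\in\SU(2)$ replaces $h(s)$ by $k(0)^{-1}h(s)k(s)$, and similarly for $U(s)$. It preserves $\ell$, and it preserves both traces if $k(1)=k(0)$.

\medskip

\emph{A triangular gauge.} Choose $k_0\in\SU(2)$ such that $k_0^{-1}h(1)k_0$ is upper triangular. The Iwasawa decomposition gives a continuous, piecewise smooth $k(s)\in\SU(2)$, with $k(0)=k_0$, such that $k_0^{-1}h(s)k(s)$ is upper triangular for all $s$. The matrix $k_0^{-1}k(1)$ is then triangular and unitary, so it equals $e^{c\hat e_3}$ for some real $c$. Replacing $k(s)$ by $k(s)e^{-cs\hat e_3}$ makes $k$ periodic and preserves triangularity.

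In this gauge $\hat\cA$ is upper triangular, which means $\cA_1+i\cA_2=0$. Therefore
\be
A_1+iA_2=(\beta-i)(K_1+iK_2)\,.
\ee
Denoting the first two components by $\perp$, we have $|A_\perp|=\sqrt{1+\beta^2}\,|K_\perp|$. Moreover $\tr h=2\cos(\f12\int\cA_3\,\dd s)$, so we may take $\xi=\int\Gamma_3\,\dd s$ and $\eta=\int K_3\,\dd s$. Define
\be
a=\int_0^1A_3\,\dd s=\xi+\beta\eta\,,\qquad\lambda=\int_0^1|A_\perp|\,\dd s\,.
\ee
The triangle inequality for the integral of the plane vector $(K_3,|K_\perp|)$ gives
\be
\label{minkowski}
\ell^2\ge\eta^2+\f{\lambda^2}{1+\beta^2}\,.
\ee

\medskip

\emph{The inequality.} It remains to show that $\lambda^2\ge D(\theta,\psi)$. If $\lambda=0$, then $U=e^{a\hat e_3}$, so $\theta=\psi$ and $D=0$. If $\lambda>0$, we spread the diagonal part of $A$ in proportion to $|A_\perp|$.\footnote{For $U=\pm\id$, the bound $\lambda^2\ge D$ is the isoholonomic inequality for a two-level system \cite{Montgomery,HS}. A similar redistribution of the phase is used in that setting in \cite{Phase}.} For $m\in\Z$, define a function $\alpha$ by $\alpha(0)=0$ and
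\be
\f{\dd\alpha}{\dd s}=(a+2\pi m)\f{|A_\perp|}{\lambda}-A_3\,,
\ee
so that $\alpha(1)=2\pi m$. The curve $U(s)e^{\alpha(s)\hat e_3}$ joins $\id$ to $(-1)^mU$ in $\SU(2)$, with speed $|A_\perp|\sqrt{1+(a+2\pi m)^2/\lambda^2}$. Its length is at least the distance between its ends:
\be
\lambda^2+(a+2\pi m)^2\;\ge\;\big[\angle\big((-1)^mU\big)\big]^2\,.
\ee
Now $a=\pm\psi$ modulo $4\pi$. So there is an even $m$ with $|a+2\pi m|=\psi$, and an odd $m$ with $|a+2\pi m|=2\pi-\psi$. These two choices give
\be
\lambda^2\ge\theta^2-\psi^2\,,\quad\lambda^2\ge(2\pi-\theta)^2-(2\pi-\psi)^2\,.
\ee
Together with \eqref{minkowski}, this proves \eqref{curvedbound}.

\medskip

\emph{Optimality.} Fix the two traces. Using the freedom in $\xi+i\eta$, we can assume that $\xi+\beta\eta=\psi$. Let $q=\sqrt{D/(1+\beta^2)}$. If $\theta\ge\psi$, take the constant data
\be
K=(q,0,\eta)\,,\qquad\Gamma=(0,-q,\xi)\,.
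\ee
Then $\cA\cdot\cA=(\xi+i\eta)^2$ and $|A|^2=(1+\beta^2)q^2+\psi^2=\theta^2$. The traces have the required values, and $\ell^2=\eta^2+q^2$.

If $\theta<\psi$, replace $\xi$ by $\xi-2\pi$ in $\Gamma$. Then $|A|=2\pi-\theta$, and both traces come out with the opposite sign. The transformation $k(s)=e^{2\pi s\hat e_3}$ reverses both signs, preserves $\ell$, and leaves $\Gamma(s)$ and $K(s)$ smooth and periodic.

Finally, any smooth periodic data $(\Gamma,K)$ occur in a vacuum space-time. Solve for $h(s)$ on all of $\R$. Let $E_I(s)$, $I=0,\dots,3$, be the image under $h(s)$ of the standard basis of Minkowski space, and define
\be
X=\int_0^sE_1\,\dd s'+tE_0(s)+y^2E_2(s)+y^3E_3(s)\,.
\ee
The map $(s,t,y^2,y^3)\mapsto X$ is a local diffeomorphism for small $(t,y^2,y^3)$. Since $h(s+1)=h(1)h(s)$, the shift $s\to s+1$ changes $X$ by a Poincar\'e transformation. The pull-back of the Minkowski metric therefore descends to a flat metric with $s\in\R/\Z$. Near the loop $t=y^2=y^3=0$, the hypersurface $t=0$ is space-like. Along this loop it has normal $E_0$ and triad $E_i$, and hence the given $\Gamma$ and $K$. We choose the spin structure for which the lift of this frame is periodic. This completes the proof.

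\section{Deforming the slice along an edge}
\label{appgraph}

We prove Proposition \ref{flexible}. A \emph{tilt} is a smooth map $v$ from $\R$ to the open unit disc of the $(e_1,e_2)$ plane, with compact support in $(0,1)$. Let $B(v)\in\SL(2,\C)$ be the pure boost of velocity $v$. We regard $B^{-1}\dd B/\dd s$ as a self-dual connection on $[0,1]$, and we write $\cU(v)$ and $\ell(v)$ for the corresponding Ashtekar-Barbero holonomy and bending.

The curve $N=BB^\dagger$ is the loop with Klein coordinates $v(s)$ in the hyperbolic plane orthogonal to $e_3$. By section \ref{setup}, its length is $\ell(v)$ and its horizontal lift ends at $\cU(v)^{-1}$. In particular $\sup|v|\le\ell(v)$. The holonomy $\cU$ does not depend on the parametrization, is multiplicative under concatenation, and is inverted when the tilt is run backwards.

\begin{lemma}
\label{small}
Let $\beta\ne0$ and $\eps>0$. There are $\rho>0$ and a smooth family of tilts $c_w$, with $w\in\R^3$ and $|w|\le\rho$, such that $\ell(c_w)<\eps$ and $\cU(c_w)=e^{\hat w}$.
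\end{lemma}

\begin{proof}
Let $C(T,u)$ be the circle \eqref{circle} with $m=e_3$ and $u_0=u$, reparametrized so that it is stationary near its ends. It is a tilt. By \eqref{circlehol}, its holonomy is $e^{\hat\zeta}$, where
\be
\begin{aligned}
\zeta&=\f{\delta}{2\pi+\delta}\Big(\beta Tu+\sqrt{4\pi^2+T^2}\,e_3\Big)\\
&=\f{1+\beta^2}{4\pi}\Big(T^2e_3+\f{\beta T^3}{2\pi}\,u\Big)+O(T^4)
\end{aligned}
\ee
is analytic in $T$. Hence $e^{-\hat\zeta}\partial_Te^{\hat\zeta}=\hat Y(u)$, with
\be
Y(u)=\f{1+\beta^2}{4\pi}\Big(2Te_3+\f{3\beta T^2}{2\pi}\,u\Big)+O(T^3)\,.
\ee
Take $u_1=e_1$, $u_2=e_2$ and $u_3=-e_1$. The determinant of the three vectors $Y(u_a)$ is a non-zero multiple of $\beta^2T^5$, up to $O(T^6)$. Fix $T<\eps/7$ so small that it does not vanish.

For $a=1,2,3$ in turn, run $C(T,u_a)$ backwards and then $C(T+\tilde w_a,u_a)$ forwards. For small $\tilde w$ the resulting tilt has length less than $7T$. Its holonomy equals $\id$ at $\tilde w=0$, where its partial derivatives are the $\hat Y(u_a)$. The inverse function theorem gives the required parametrization by $w$.
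\end{proof}

We now insert a tilt into an edge of a slice of a curved space-time. The family $c_w$ serves to cancel the error exactly.

\begin{lemma}
\label{insert}
Let $\eps$ and $\rho$ be as in Lemma \ref{small}. Split $U_e=U_-U_+$ at an interior point $x$ of an edge, using a triad at $x$ whose vector $e_3$ is the unit tangent. Let $v$ be a tilt and let $|w_0|\le\rho/2$. There is a space-like deformation containing the edge, supported arbitrarily close to $x$ and with $|f|$ arbitrarily small, such that
\be
U'_e=U_-\,\cU(v)\,e^{\hat w_0}\,U_+\,,
\ee
$|\ell'_e-\ell_e-\ell(v)|<2\eps$, and $|\dd f|\le3\max(\eps,\sup|v|)$.
\end{lemma}

\begin{proof}
Let $s$ be the arc length from $x$, and extend the triad along the edge with $e_3$ tangent. Choose coordinates $(y^1,y^2,s)$ on $\Sigma$ near $x$, such that the edge is $y=0$ and $\partial/\partial y^a=e_a$ along it. With the Gaussian normal time $t$, the coordinate frame is orthonormal on the edge.

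Let $v_w$ be the tilt $v$ followed by $c_w$. By compactness, $v_{\max}=\sup_{w,s}|v_w(s)|<1$. Choose $\mu\in(0,1)$ with $(1+\mu)v_{\max}<1$. Choose a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$, with $|r\chi'(r)|\le\mu$. Such a function exists because $\int_0^1\dd r/r$ diverges. For small $\tau>0$, set
\be
f(y,s)=\chi\big(|y|/\tau^2\big)\;v_w(s/\tau)\cdot y\,.
\ee
This function vanishes on the edge, and its support shrinks to $x$ as $\tau\to0$. Uniformly in $w$, we have $|f|\le\tau^2$ and
\be
|\partial_yf|\le(1+\mu)v_{\max}\,,\qquad\partial_sf=O(\tau)\,.
\ee
On the support, the metric tends to the Minkowski metric in these coordinates. So for small $\tau$ the hypersurface $t=f$ is space-like, and $\dd f$ obeys the stated bound.

Along the edge, the new slice is tangent to $e_3$ and to $e_a+v_w^a\,n$ for $a=1,2$. Boosting the old frame by $B=B(v_w(s/\tau))$ thus gives a frame adapted to the new slice. In this frame the self-dual connection along the edge is
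\be
B^{-1}\hat\cA\,B+B^{-1}\f{\dd B}{\dd s}\,.
\ee
The first term is bounded uniformly in $\tau$ and $w$, and $B=\id$ outside an interval of length $\tau$. The new $K$ and $A$ are real-linear functions of this connection, namely $\im$ and $\re+\beta\,\im$. The distance between two $\SU(2)$ holonomies is at most the integral of the norm of the difference of the connections. Hence, uniformly in $w$,
\be
\begin{aligned}
U_-^{-1}U'_eU_+^{-1}&=\cU(v)\,e^{\hat w}+O(\tau)\,,\\
\ell'_e&=\ell_e+\ell(v)+\ell(c_w)+O(\tau)\,.
\end{aligned}
\ee
The second line gives the bound on $\ell'_e$.

We may assume $\rho<\pi$. For small $\tau$, the left-hand side of the first line can then be written as $\cU(v)\,e^{\hat G_\tau(w)}$, where $G_\tau$ is continuous and $|G_\tau(w)-w|\le\rho/2$. The map $w\mapsto w-G_\tau(w)+w_0$ sends the ball $|w|\le\rho$ to itself. By Brouwer's theorem it has a fixed point, and at this point $G_\tau(w)=w_0$.
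\end{proof}

We can shrink the neighbourhoods so that they are disjoint and each meets the graph in a single arc. The edges can then be treated separately. The goal is to insert $F=U_-^{-1}V_eU_+^{-1}$ at the chosen point $x$. It is enough to prove the estimates with a fixed multiple of $\eps$ in place of $\eps$.

\medskip

\emph{Proof of (a).} Write $F=e^{\hat Y}$ with $Y$ real, and choose a positive integer $j$ with $|Y|/j\le\rho$. Let $v$ consist of $j$ copies of $c_{Y/j}$. Then $\cU(v)=F$ and $\sup|v|<\eps$. We append, as many times as needed, a non-constant tilt $c_w$ followed by its reverse. This makes $\ell(v)$ as large as we wish and preserves both properties. Lemma \ref{insert} with $w_0=0$ gives the result.

\medskip

\emph{Proof of (b).} The element $F$ is conjugate to $V_eU_e^{-1}$. Call its angle $\theta$. If $\theta=0$ there is nothing to do. Otherwise, let $v=C(\ell_\beta(\theta),e_1)$, so that $\cU(v)$ also has angle $\theta$. A change of the spin frame at $x$ conjugates $F$, so we can choose this frame such that $F=\cU(v)$.

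The vector $e_3$ of this frame need not be tangent to the edge, so we first turn the edge inside $\Sigma$. In normal coordinates $y\in\R^3$ centered at $x$, apply the diffeomorphism $y\mapsto Q(|y|/d)\,y$. Here $d>0$ is small and $Q(r)$ is a smooth path of rotations. It equals the identity for $r\ge1$, and near $r=0$ it is a constant rotation taking the old tangent to $e_3$. The derivative of this diffeomorphism is bounded independently of $d$. The displaced part of the edge therefore has length $O(d)$, and $U_\pm$ and $\ell_e$ change by $O(d)$.

For small $d$, the element to be inserted in the displaced edge is thus $\cU(v)e^{\hat w_0}$ with $|w_0|\le\rho/2$, because $\rho$ depends only on $\beta$ and $\eps$. Lemma \ref{insert} then gives $U'_e=V_e$ and $\ell'_e\le\ell_e+\ell_\beta(\theta)+3\eps$.

\end{document}
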